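\documentclass[12pt]{article}
\usepackage{a4,amsmath,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ep}{\varepsilon}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\dlog}{dlog}

\renewcommand{\thesection}{\arabic{section}.}
\renewcommand{\thesubsection}{\thesection\arabic{subsection}}
\newcommand{\num}{\par\medbreak\refstepcounter{subsection}%
  \noindent\textbf{(\thesubsection)}\enspace\ignorespaces}
\newenvironment{claim}[1]{\num\textbf{#1.}\enspace\slshape\ignorespaces}%
  {\par\medbreak}
\newenvironment{pf}{\par\noindent\textsl{Proof.}\enspace\ignorespaces}%
  {\unskip\nobreak\hfill$\square$\par\bigbreak}

\title{\bf Smoothing the dodecahedron of degree 60\\ by means of reflections}
\author{Claude}
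\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Stevens showed that a dodecahedron of twelve quintic Del Pezzo surfaces
is the special fibre of a semistable degeneration of $K3$-surfaces of
degree 60 with icosahedral symmetry. We give a short direct proof.
No general smoothing theorem is needed, because the reflections of the
dodecahedron leave no obstruction invariant.
\end{abstract}

\section*{Introduction}

A proper family of surfaces over a disc is a \textsl{semistable
degeneration} if its total space and its general fibre are smooth and
its special fibre is a reduced divisor with simple normal crossings.
Persson asked for a degeneration into a dodecahedron of rational surfaces
\cite[p.~126]{Pe}. Stevens glued twelve Del Pezzo surfaces of degree 5 to
a symmetric dodecahedron $X\subset\PP^{31}$, and showed that $X$ is the
special fibre of a semistable degeneration of $K3$-surfaces of degree 60
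with icosahedral symmetry \cite[Thm.~(5.6)]{St}.

His argument has two parts. To see that $X$ is $d$-semistable he writes
down a first order deformation of its 406 equations. The smoothing then
comes from Friedman's theorem that $d$-semistable $K3$-surfaces are
smoothable \cite[(5.10)]{Fr}, in the embedded form due to Friedman and
Scattone \cite{FS}. The difficulty in that theorem is that the
deformations are obstructed. For our $X$ the obstruction space $H^1(X,N)$,
where $N$ is the normal bundle, has dimension 11, the base space has two
components, and the smoothing component is found by analysing the
quadratic part of the obstruction map \cite[Sect.~3]{St}. Later smoothing
theorems use logarithmic deformations and Hodge theory instead
\cite{KN,FFR}; see \cite{En} for a recent account.

In this note I prove Stevens' theorem without any of these results.
The idea is to work throughout with the full symmetry group $G$ of
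order 120. The obstructions are dual to combinations of logarithmic forms,
one for each face and one for each edge. Each of these forms changes sign
under a reflection, so no obstruction is invariant, and the scheme of
$G$-fixed points in the Hilbert scheme is smooth at $X$. The
$d$-semistability takes one change of coordinates along one edge.
The only tools are Serre duality, Riemann--Roch and the basic
deformation theory of local complete intersections.

The pattern of the proof is that of Ciliberto, Lopez and Miranda
\cite[Sect.~1]{CLM}, who smooth a union of two scrolls. In their case all
of $H^1(N)$ vanishes and no group is needed. Passing to invariants is a
standard device in deformation theory. It has been combined with
Friedman's theory in \cite{Ji}, and for an involution in \cite{AET},
where the sign coming from a reversal of orientation also plays a role.
The surface $X$ and the local equation (\ref{edge}) below are taken from
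\cite{St}. What is added here is the observation that, with enough
reflections, passing to invariants replaces the general theory altogether.

Section 1 contains a criterion for the existence of an invariant
smoothing. Section 2 describes the dodecahedron in local coordinates, and
Section 3 verifies the criterion and proves the theorem. A short last
Section, not needed for the theorem, applies the same argument to the
tetrahedron and the cube.

\section{Invariant deformations}

\num
Let $X\subset\PP=\PP^n(\C)$ be a surface with simple normal crossings,
$D$ its double curve, $N$ its normal bundle and $\Theta_X$ its sheaf of
derivations. By GAGA we may compute in analytic coordinates.
The sheaf $\cT^1_X$ of local first order deformations is given by the
exact sequence
\begin{equation}\label{tone}
0\lra\Theta_X\lra\Theta_{\PP}|_X\lra N\lra\cT^1_X\lra0\;.
\end{equation}
It does not depend on the embedding. If we identify $X$ locally with a
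hypersurface $f=0$ in $\C^3$, then
$\cT^1_X=\cO/(f,\partial_1f,\partial_2f,\partial_3f)$, with $g$
corresponding to the deformation $f=\ep g$. For $f=u_1u_2$ and for
$f=u_1u_2u_3$ this quotient is $\cO_D$. So $\cT^1_X$ is a line bundle
on $D$, and the class of $f=\ep g$ depends only on $g|_D$. One calls $X$
\textsl{$d$-semistable} if this line bundle is trivial.

Let $G$ be a finite group of linear transformations preserving $X$.
It acts on the sequence (\ref{tone}). Taking $G$-invariants of complex
representations is an exact functor and commutes with duals.

\begin{claim}{Lemma}\label{criterion}
Suppose that $H^1(X,N)^G=0$ and that some $\nu\in H^0(X,N)^G$ maps to a
nowhere vanishing section of $\cT^1_X$. Then $X$ is the special fibre of
a semistable degeneration $\cX\subset\PP\times\Delta$ over a disc
$\Delta$, all of whose fibres are $G$-invariant.
\end{claim}

\begin{pf}
Let $\mathcal H$ be the fixed subscheme of $G$ in the Hilbert scheme of
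$\PP$. It parametrises $G$-invariant flat families, and its tangent space
at $[X]$ is $H^0(X,N)^G$. We show that it is smooth at $[X]$.

Let $A'\to A$ be a surjection of local Artin $\C$-algebras with
one-dimensional kernel, and let $X_A\subset\PP_A$ be an invariant
deformation of $X$. As $X$ is a local complete intersection, flat
liftings of $X_A$ to $\PP_{A'}$ exist locally on $X$ and form a torsor
under $N$ \cite[Thm.~6.2 and Sect.~9]{Ha}. The group $G$ carries local
liftings to local liftings, compatibly with its action on $N$. So the
class of the torsor lies in $H^1(X,N)^G=0$, and global liftings exist.
They form an affine space under $H^0(X,N)$, on which $G$ acts by affine
maps. The barycentre of an orbit is an invariant lifting. This proves
smoothness.

Now map a disc $\Delta$ with coordinate $t$ to $\mathcal H$, passing
through $[X]$ with tangent vector $\nu$, and let $\cX$ be the induced
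family. The map $\cX\to\Delta$ is smooth along $X\setminus D$. Near a
point of $D$ it is a deformation of a hypersurface germ, so it has the
form $f(u)=t\,g(u,t)$ with $f=u_1u_2$ or $u_1u_2u_3$. Here $g(u,0)$
represents the image of $\nu$ in $\cT^1_X$, so $g$ is a unit. Therefore
$\cX$ is smooth there, with coordinates $u_1,u_2,u_3$, and $t$ is $f$
times a unit. By properness $\cX$ becomes a semistable degeneration after
shrinking $\Delta$.
\end{pf}

\section{The dodecahedron}

\num\label{face}\textbf{One face.}\enspace
The Del Pezzo surface $S\subset\PP^5$ of degree 5 is given by
\[
y_{k-1}y_{k+1}=x(y_k+x),\qquad k\in\Z/5\;.
\]
We check the classical properties that we need. The $y_k$ have no common
zero on $S$. In the chart $y_0=1$ the equations reduce to
\begin{equation}\label{chart}
y_1y_4=x(1+x),\qquad y_2=x(y_1+x),\qquad y_3=x(y_4+x)\;.
\end{equation}
So $S$ is covered by five smooth affine quadrics, each containing the
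points with all $y_k=1$ and $x^2+x=1$. Hence $S$ is a smooth rational
surface, and $H^1(\cO_S)=H^0(\Omega^1_S)=0$. The hyperplane $x=0$ cuts
out the reduced pentagon $C$ of lines joining consecutive coordinate
points.

The functions $a_k=y_k/x$ satisfy $a_{k-1}a_{k+1}=1+a_k$, so the form
\[
\omega=\dlog a_k\wedge\dlog a_{k+1}
\]
does not depend on $k$. In the chart (\ref{chart}) it is $1/x$ times the
generator $dy_1\wedge dx/y_1$ of the canonical sheaf of the quadric.
Its divisor is therefore $-C$, and $K_S\cong\cO_S(-C)\cong\cO_S(-1)$.
The reflection of the pentagon which interchanges $y_k$ and $y_{k+1}$
sends $\omega$ to $-\omega$.

\num\textbf{Twelve faces.}\enspace
Let $G\cong A_5\times\Z/2$ be the group of all symmetries of a regular
dodecahedron. On $\PP=\PP^{31}$ we take a coordinate $x_i$ for each of
the 12 faces and a coordinate $y_\al$ for each of the 20 vertices, and
let $G$ act by permuting them. For a face $i$ let $X_i$ be the copy of
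$S$ in the coordinate subspace belonging to $x_i$ and to the five $y_\al$
of that face, taken in cyclic order. The equations of $S$ have dihedral
symmetry, so $X_i$ is well defined and $G$ permutes the $X_i$. Their
union $X$ is the dodecahedron of \cite[Sect.~5]{St}.

A vertex $\al$ gives a coordinate point $p_\al$, and an edge $\al\be$
gives the line $L_{\al\be}$ through $p_\al$ and $p_\be$. Two components
of $X$ meet only if their faces share an edge, and then they meet in the
corresponding line. So the dual graph of $X$ is the icosahedron. Let $D$
be the union of the 30 lines and $C_i=X_i\cap D$ the pentagon of $X_i$.

Consider the chart $y_\al=1$. Call the faces at $\al$ simply $1,2,3$, and
let $u_k$ be the $y$-coordinate of the neighbour of $\al$ which does not
lie on the face $k$. Then
\begin{equation}\label{vertex}
u_2u_3=x_1(1+x_1),\qquad u_1u_3=x_2(1+x_2),\qquad u_1u_2=x_3(1+x_3)
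\end{equation}
on $X$: the $k$-th equation holds on $X_k$ by (\ref{chart}), and both its
sides vanish on the other two components. For the same reason the six
remaining $y$-coordinates of these faces equal $x_k(u_l+x_k)$, $l\neq k$.
All other coordinates vanish on this part of $X$. Near $D$ the $x_k$ are
small, so we can solve (\ref{vertex}) for them. Thus near
$D\cap\{y_\al\ne0\}$ the surface $X$ lies in a smooth threefold with
coordinates $u_1,u_2,u_3$, in which $X_k$ is given by $u_k=0$.
In particular $X$ has simple normal crossings, with double curve $D$.

\begin{claim}{Proposition}\label{dss}
The line bundle $\cT^1_X$ has a nowhere vanishing $G$-invariant
section $\xi$. So $\cT^1_X\cong\cO_D$, compatibly with the action of $G$.
\end{claim}

\begin{pf}
On $D\cap\{y_\al\neq0\}$ the class $\xi_\al$ of the deformation
$u_1u_2u_3=\ep$ generates $\cT^1_X$. The group $G$ permutes the
$\xi_\al$, so it suffices to show that they agree on overlaps.

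A non-empty overlap is a line $L_{\al\be}$ with $p_\al$ and $p_\be$
removed. Let $1$ and $2$ be the faces containing the edge $\al\be$, so
that $u_3=y_\be/y_\al$ is invertible on the overlap. By (\ref{vertex})
we can use $x_1,x_2,u_3$ as coordinates there, and $u_1u_2u_3=\ep$
becomes
\[
x_1x_2(1+x_1)(1+x_2)=\ep u_3\;.
\]
The factor $(1+x_1)(1+x_2)$ equals $1$ on $D$. So in the homogeneous
coordinates $(x_1:x_2:y_\al:y_\be)$ the class $\xi_\al$ is that of
\begin{equation}\label{edge}
x_1x_2=\ep\,y_\al y_\be\;.
\end{equation}
This is symmetric in $\al$ and $\be$, so $\xi_\al=\xi_\be$.
\end{pf}

\section{The smoothing}

\num
A function on $X_i$ vanishing on $C_i$ is locally a multiple of $x_i$, so
it extends by zero to $X$. Likewise a function on $L_{\al\be}$ vanishing
at $p_\al$ and $p_\be$ extends by zero to $D$. This gives two
$G$-equivariant exact sequences:
\begin{gather}
0\lra\bigoplus_i\cO_{X_i}(-C_i)\lra\cO_X\lra\cO_D\lra0\;,\label{faces}\\
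0\lra\bigoplus_{\al\be}\cO_{L_{\al\be}}(-p_\al-p_\be)\lra\cO_D
\lra\bigoplus_\al\cO_{p_\al}\lra0\;.\label{edges}
\end{gather}

\begin{claim}{Lemma}\label{vanish}
\textup{(a)} $H^2(X,\cO_X)^G=0$ and $H^1(D,\cO_D)^G=0$.

\noindent
\textup{(b)} $H^1(X,\cO_X(1))=0$ and $H^2(X,\Theta_X)=0$.
\end{claim}

\begin{pf}
(a) By (\ref{faces}) and (\ref{edges}) the spaces $H^2(\cO_X)$ and
$H^1(\cO_D)$ are quotients of $\bigoplus H^2(\cO_{X_i}(-C_i))$ and
$\bigoplus H^1(\cO_{L_{\al\be}}(-p_\al-p_\be))$. The Serre duals of these
sums are the spaces of logarithmic forms
\[
\bigoplus_i\C\,\omega_i\qquad\text{and}\qquad
\bigoplus_{\al\be}\C\,\dlog(y_\al/y_\be)\;,
\]
where $\omega_i$ is the form of (\ref{face}) on $X_i$, and $G$ acts by
pulling back forms. The reflection in the plane bisecting the edge
$\al\be$ at right angles interchanges $\al$ and $\be$ and preserves both
faces containing this edge. So it changes the sign of
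$\dlog(y_\al/y_\be)$, and of $\omega_i$ for these two faces. Every
summand is therefore multiplied by $-1$ by some element of $G$, and all
components of an invariant vector vanish.

(b) Twist both sequences by $\cO(1)$. The summands on the left become
$\cO_S$ and $\cO_{\PP^1}(-1)$, which have no $H^1$. So
$H^1(\cO_D(1))=0$ and then $H^1(\cO_X(1))=0$.

A vector field on $X_i$ which vanishes on $C_i$ also extends by zero.
This gives an inclusion $\bigoplus\Theta_{X_i}(-C_i)\subset\Theta_X$.
Its cokernel is supported on the curve $D$, so it induces a surjection
on $H^2$. Finally $H^2(\Theta_S(-C))=H^2(\Theta_S\otimes K_S)$ is dual
to $H^0(\Omega^1_S)=0$.
\end{pf}

\begin{claim}{Theorem \textmd{(Stevens)}}\label{main}
The dodecahedron $X$ is the special fibre of a semistable degeneration
$\cX\subset\PP^{31}\times\Delta$ whose other fibres are smooth
$K3$-surfaces of degree $60$. Every fibre is invariant under the full
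icosahedral group $G$.
\end{claim}

\begin{pf}
Put $N'=\ker(N\to\cT^1_X)$. We have equivariant exact sequences
\begin{gather*}
0\lra\cO_X\lra\cO_X(1)\otimes\C^{32}\lra\Theta_{\PP}|_X\lra0\;,\\
0\lra\Theta_X\lra\Theta_{\PP}|_X\lra N'\lra0\;.
\end{gather*}
By part (b) of Lemma~(\ref{vanish}) the space $H^1(\Theta_{\PP}|_X)$
injects into $H^2(\cO_X)$ and surjects onto $H^1(N')$. So $H^1(N')^G=0$
by part (a). By Proposition~(\ref{dss}) and part (a) also
$H^1(\cT^1_X)^G=0$. The exact sequence
\[
H^0(N)^G\to H^0(\cT^1_X)^G\to H^1(N')^G\to H^1(N)^G\to H^1(\cT^1_X)^G
\]
now shows that $\xi$ lifts to $H^0(N)^G$ and that $H^1(N)^G=0$.
Lemma~(\ref{criterion}) gives an invariant semistable degeneration $\cX$.

It remains to identify a smooth fibre $Y$. It is connected because
$h^0(\cO_X)=1$. Its Hilbert polynomial is that of $X$, which by
(\ref{faces}) and (\ref{edges}) equals
\[
12\left(\tfrac52\,m(m-1)+1\right)+30(m-1)+20=30m^2+2\;.
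\]
If $H$ is the hyperplane class, Riemann--Roch gives $H^2=60$,
$H\cdot K_Y=0$ and $\chi(\cO_Y)=2$. So $p_g=1+q>0$, and there is an
effective canonical divisor. It has degree $0$ and is therefore zero.
Hence $K_Y$ is trivial, $p_g=1$ and $q=0$: the surface $Y$ is a
$K3$-surface of degree 60.
\end{pf}

\num\textsl{Remark.}\enspace
The degeneration is a Kulikov model, that is, $K_{\cX}$ is trivial near
$X$. Indeed, as $p_g(Y)=1$, there is a section of $K_{\cX}$ near $X$
which is not divisible by $t$. By adjunction
$K_{\cX}|_{X_i}=K_{X_i}(C_i)$ is trivial, so on each $X_i$ this section
vanishes everywhere or nowhere. As $X$ is connected, it vanishes nowhere.
The special fibre is of type III and in $(-1)$-form, because lines on $S$
are $(-1)$-curves. The rotation group $A_5$, having no non-trivial
characters, acts symplectically on $Y$.

\section{The tetrahedron and the cube}

\num
The tetrahedral and octahedral triangulations are obtained in the same
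way from a tetrahedron and a cube, with $G$ the full symmetry group.
As face $S$ we take, for general $h\in\C$, the cubic
\[
y_1y_2y_3=x(y_1^2+y_2^2+y_3^2)+hx^3\;,
\]
respectively the intersection of two quadrics
\[
y_1y_3=x(y_2+y_4)+hx^2,\qquad y_2y_4=x(y_1+y_3)+hx^2\;.
\]
The section $x=0$ is the reduced coordinate polygon $C$, and the Jacobian
has full rank at its vertices, so $S$ is smooth along $C$. In the chart
$x=1$ the surface is a general level set of a function on $\C^3$,
respectively on the cone $(y_1+1)(y_3+1)=(y_2+1)(y_4+1)$, so it is smooth
there too. Thus $S$ is a Del Pezzo surface with anticanonical divisor
$C$. A form $\omega$ with divisor $-C$ has as residue on $L_{\al\be}$ a
non-zero multiple of $\dlog(y_\al/y_\be)$, so it again changes sign under
the reflection interchanging $\al$ and $\be$.

Only the local computation has to be adapted. Along $L_{\al\be}$, away
from the vertices, the coordinates $(x_1:x_2:y_\al:y_\be)$ identify $X$
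with $x_1x_2=0$, and we define $\xi$ by (\ref{edge}). Near $p_\al$ the
component $X_k$ has coordinates $u_l,u_m$, where $\{k,l,m\}=\{1,2,3\}$,
and its other affine coordinates are multiples of $u_lu_m$. So $X$ is
again $u_1u_2u_3=0$, and $x_k=w_ku_lu_m$ with a unit $w_k$. Along the
$u_3$-axis (\ref{edge}) reads $u_1u_2u_3=\ep/(w_1w_2)$. By symmetry
$w_1(0)=w_2(0)=w_3(0)$, so the sections on the three axes have the same
non-zero value at $p_\al$, and they glue. This proves
Proposition~(\ref{dss}) in these cases.

Section 3 now applies as it stands, except that the Hilbert polynomial is
$em^2+2$, with $e$ the number of edges. We obtain semistable
degenerations of $K3$-surfaces of degree 12 with tetrahedral symmetry and
of degree 24 with octahedral symmetry.

\end{document}
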